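\documentclass[11pt]{article}
\usepackage[a4paper,margin=25mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[numbers,sort&compress]{natbib}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\gigi}{\mathrm{GI/GI/1}}
\newcommand{\mm}{\mathrm{M/M/1}}
\newcommand{\srpt}{\mathrm{SRPT}}
\newcommand{\lcfs}{\mathrm{LCFS}}
\newcommand{\rmlf}{\mathrm{RMLF}}
\newcommand{\ermlf}{\mathrm{eRMLF}}

\title{Blind Policies in Heavy Traffic: A Second-Moment Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bansal, Kamphorst and Zwart proved that, in a $\gigi$ queue with load $\rho\to1$, a blind multilevel feedback policy has an average sojourn time within a factor $O(\log(1/(1-\rho)))$ of the optimum. We give a short proof of their theorem. Like theirs, it starts from the worst-case guarantee of Becchetti and Leonardi. The step to the stochastic model, however, takes only a comparison with Last Come First Served, Wald's identities and Jensen's inequality. The resulting bound is explicit, holds at every load, and requires weaker moment assumptions.
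\end{abstract}

\noindent\textit{Keywords: $\gigi$ queue, sojourn time, heavy traffic, blind policies, competitive ratio, busy period, Wald's identities}

\section{Introduction}
On a single pre-emptive server, the Shortest Remaining Processing Time ($\srpt$) policy minimizes the total sojourn time of any finite set of jobs \citep{schrage}. It has to know the job sizes to do so. A \emph{blind} policy learns the size of a job only when that job finishes, and this has a price. In the $\mm$ queue with load $\rho$, for example, work-conserving blind policies are worse than $\srpt$ by a factor of order $\log(1/(1-\rho))$ as $\rho\to1$ \citep{bansal}.

Competitive analysis measures the same price on the worst instance with $m$ jobs. Motwani, Phillips and Torng \citep{mpt} showed that even a randomized blind policy loses a factor $\Omega(\log m)$. Kalyanasundaram and Pruhs \citep{kp} came close to this with their Randomized Multilevel Feedback ($\rmlf$) algorithm, and Becchetti and Leonardi \citep{bl} proved that $\rmlf$ in fact loses only $O(\log m)$.

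Bansal, Kamphorst and Zwart \citep{bkz} connected the two settings. They defined a version $\ermlf$ of $\rmlf$ that accepts arbitrarily small jobs, and proved that in $\gigi$ queues
\begin{equation}\label{eq:intro}
 \E[T_\ermlf]=O\left(\log\left(\frac1{1-\rho}\right)\E[T_\srpt]\right)\qquad\text{as }\rho\to1,
\end{equation}
when the job sizes have a bounded moment of some order $\alpha>2$. Here $\E[T_\pi]$ is the average sojourn time under policy $\pi$. Their proof, the only one we know of, treats each busy period as a finite instance. When a busy period contains many jobs, it bounds every sojourn time by the length of the whole period. This calls for busy period moments beyond the second. These are obtained from ladder height inequalities \citep{lotov}, comparisons with $\mathrm{M/GI/1}$ and $\mathrm{GI/M/1}$ queues, and representations of the residual busy period.

This paper proves \eqref{eq:intro} without those tools. The main change is to bound $\srpt$ by pre-emptive Last Come First Served ($\lcfs$), so that each job is charged only for the sub-busy period that it starts. That sub-busy period is independent of the earlier input, and as a result second moments are enough. Since the moments end up inside a logarithm, any estimate that is polynomial in $1/(1-\rho)$ will do, and Wald's identities give one in a few lines. No distinction between small and large busy periods is made. We also shorten the reduction from $\ermlf$ to $\rmlf$, by choosing a time unit in which the two produce the very same schedule.

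The use of busy periods as instances, the $\ermlf$ algorithm and the idea of analysing it by rescaling are all due to \citep{bkz}. The link between $\lcfs$ and busy periods is classical \citep{kleinrock}, as is the method of bounding moments of a first passage time by truncation and martingale estimates \citep{gut}. The scheduling results that we quote are the optimality of $\srpt$ and the bound of \citep{bl}, both of which are also quoted in \citep{bkz}. No result proved in \citep{bkz} is used.

Sections~\ref{sec:prelim} and~\ref{sec:competitive} describe the model and the algorithms. Section~\ref{sec:main} states the main theorem. Section~\ref{sec:proof} derives it from two propositions, which are proved in Section~\ref{sec:moments}. Section~\ref{sec:conclusion} concludes, and the appendix contains the reduction to $\rmlf$.

\section{Preliminaries}\label{sec:prelim}

\subsection*{Sequence of queues}
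Jobs $1,2,\ldots$ arrive at an initially empty server of unit speed. Job $i$ has size $B_i>0$, and job $i+1$ arrives $A_i>0$ time units after job $i$. The sequences $(A_i)$ and $(B_i)$ are i.i.d.\ and independent of each other, with generic elements $A$ and $B$. We assume that $\rho:=\E[B]/\E[A]<1$ and put
\[
 \mu:=\E[A]-\E[B]=(1-\rho)\E[A].
\]
For a random variable $Y$ we write $\|Y\|_p:=\E[|Y|^p]^{1/p}$ and $\|Y\|:=\|Y\|_2$. Logarithms are natural.

Heavy traffic refers to a sequence of such queues, marked by a superscript $(n)$, for which
\begin{equation}\label{eq:ht}
 \rho^{(n)}\to1,\qquad \inf_n\E[A^{(n)}]>0,\qquad \limsup_{n\to\infty}\E[(A^{(n)})^2]<\infty .
\end{equation}
All three conditions are among the standing assumptions of \citep{bkz}. The superscript is left out whenever we work with one queue.

\subsection*{Queueing functionals}
Under any work-conserving policy, the number of jobs in the first busy period and the length of that period are
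\[
 N:=\inf\Big\{k\ge1:\ \sum_{i=1}^kB_i\le\sum_{i=1}^kA_i\Big\}
 \qquad\text{and}\qquad P:=\sum_{i=1}^NB_i .
\]
We repeatedly use that the event $\{N\ge i\}$ is determined by $(A_j,B_j)_{j<i}$. In particular, if $Z_1,Z_2,\ldots\ge0$ are identically distributed and each $Z_i$ is a function of $(A_j,B_j)_{j\ge i}$, then Wald's identity holds:
\begin{equation}\label{eq:wald}
 \E\Big[\sum_{i=1}^NZ_i\Big]=\sum_{i\ge1}\P(N\ge i)\,\E[Z_i]=\E[N]\,\E[Z_1].
\end{equation}
It remains valid when $N$ is replaced by $\min\{N,k\}$.

\subsection*{Scheduling policies}
All policies below are pre-emptive and work-conserving. Other events that coincide with an arrival are processed before that arrival. As in \citep{bkz}, policies do not learn from earlier busy periods: in each one they number the jobs from $1$ again and use fresh randomness, independent of the input.

Let $F_\pi$ be the sum of the sojourn times of jobs $1,\ldots,N$ under policy $\pi$. The busy periods are i.i.d., and $\E[N]<\infty$ by Proposition~\ref{prop:moments} below. The average sojourn time is therefore given by the usual regenerative formula \citep[Ch.~VI]{asmussen},
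\begin{equation}\label{eq:ratio}
 \E[T_\pi]=\E[F_\pi]/\E[N].
\end{equation}

\section{Competitive analysis of scheduling policies}\label{sec:competitive}
An \emph{instance} $\mathcal I$ is a finite list of jobs with fixed, distinct arrival times and fixed positive sizes. We denote its total sojourn time under $\pi$ by $F_\pi(\mathcal I)$. Expectations in this section are over the random choices of the policy.

\subsection{The RMLF algorithm}
The $j$-th job to arrive draws a factor $c_j:=\max\{1,2-\beta_j\}$. The $\beta_j$ are independent with $\P(\beta_j>x)=j^{-\theta x}$ for $x\ge0$ (so $c_1=1$), where $\theta$ is an absolute constant of the algorithm. Outside Theorem~\ref{thm:rmlf} we only need that $c_j\in[1,2]$. The \emph{targets} of job $j$ are $U_{z,j}:=2^zc_j$, $z\in\Z$. $\rmlf$ keeps the unfinished jobs in queues $Q_0,Q_1,\ldots$ and follows three rules.
\begin{itemize}
 \item[(R1)] Serve the front job of the lowest non-empty queue.
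 \item[(R2)] When the attained service of a job $j$ in $Q_z$ reaches $U_{z,j}$, move it to the back of $Q_{z+1}$.
 \item[(R3)] Put each new job at the back of $Q_0$.
\end{itemize}

\begin{theorem}[Becchetti and Leonardi \citep{bl}]\label{thm:rmlf}
There is an absolute constant $C_1$ such that every instance $\mathcal I$ with $m$ jobs, each of size at least $2$, satisfies
\[
 \E[F_\rmlf(\mathcal I)]\le C_1(1+\log m)\,F_\srpt(\mathcal I).
\]
\end{theorem}
This is the form in which the result is quoted in \citep{bkz}, with $1+\log m$ in place of $\log m$ to cover $m=1$.

\subsection{The extended algorithm}
The $\ermlf$ algorithm of \citep{bkz} has a queue $Q_z$ for every $z\in\Z$, and an extra queue $Q^*$ that holds at most one job and has top priority. It keeps (R1) and (R2), and replaces (R3) by the following rule.
\begin{itemize}
 \item[(R3$'$)] Put the new job $j$ in $Q^*$. Let $Q_z$ be the lowest queue that holds another job, with $z:=1$ if there is no other job. Unless it finishes first, job $j$ stays in $Q^*$ until its attained service $w$ reaches $U_{z-1,j}$ or job $j+1$ arrives. It then joins the back of the queue $Q_y$ for which $U_{y-1,j}\le w<U_{y,j}$. This move is made before job $j+1$ is admitted.
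\end{itemize}

\begin{theorem}\label{thm:ermlf}
Every instance $\mathcal I$ with $m$ jobs satisfies
\[
 \E[F_\ermlf(\mathcal I)]\le C_1(1+\log m)\,F_\srpt(\mathcal I).
\]
\end{theorem}
This statement is from \citep{bkz}. We prove it in the appendix.

\section{Main result}\label{sec:main}

\begin{theorem}\label{thm:main}
Consider a $\gigi$ queue with $\rho<1$ and $K:=2(\|A\|+\|B\|)<\infty$. Then
\begin{equation}\label{eq:explicit}
 \E[T_\ermlf]\le C_1\left(1+2\log\frac{K}{\E[B]}+8\log\frac{K}{\mu}\right)\E[T_\srpt].
\end{equation}
In particular, a sequence of queues that satisfies \eqref{eq:ht} and $\sup_n\E[(B^{(n)})^2]<\infty$ has
\begin{equation}\label{eq:main}
 \E[T^{(n)}_\ermlf]=O\left(\log\left(\frac1{1-\rho^{(n)}}\right)\E[T^{(n)}_\srpt]\right)\qquad\text{as }n\to\infty.
\end{equation}
\end{theorem}

A bounded moment of order $\alpha>2$ implies a bounded second moment, so Theorem~\ref{thm:main} contains the main theorem of \citep{bkz}. Their further assumption, that $\P(B^{(n)}-A^{(n)}\ge\delta)\ge\gamma$ for some fixed $\delta,\gamma>0$, is not needed.

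\begin{remark}
The proof uses nothing about $\ermlf$ beyond Theorem~\ref{thm:ermlf}. It applies to every policy in the class of Section~\ref{sec:prelim} that has such a guarantee. This includes $\rmlf$ itself when job sizes are bounded away from zero and the time unit is chosen accordingly.
\end{remark}

\begin{remark}\label{rem:p}
The second moments of $A^{(n)}$ and $B^{(n)}$ may be replaced by moments of any fixed order $p>1$. Thus \eqref{eq:main} also covers Pareto job sizes with infinite variance. Section~\ref{subsec:p} gives the necessary changes; it is not needed for Theorem~\ref{thm:main}.
\end{remark}

\section{Proof of the main theorem}\label{sec:proof}

\subsection{Proof strategy}
Abbreviate $F:=F_\srpt$. The jobs of the first busy period form an instance that is independent of the random choices of $\ermlf$. Conditioning on this instance and applying Theorem~\ref{thm:ermlf} gives
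\begin{equation}\label{eq:start}
 \E[F_\ermlf]\le C_1\big(\E[F]+\E[F\log N]\big).
\end{equation}
So we must bound the mean of $\log N$ when busy periods are weighted by $F$. By Jensen's inequality, it is enough that the weighted mean of $\sqrt N$ is at most polynomial in $1/\mu$. This follows from two estimates, which hold under the assumptions of \eqref{eq:explicit} and are proved in Section~\ref{sec:moments}.

\begin{proposition}\label{prop:lcfs}
$\E[F^2/N]\le\E[N]\,\E[P^2]$.
\end{proposition}

\begin{proposition}\label{prop:moments}
$\|N\|\le(K/\mu)^2$ and $\|P\|\le K\|N\|$.
\end{proposition}

\subsection{All busy periods at once: Jensen's inequality}
By the Cauchy--Schwarz inequality, the two propositions and $\E[N]\ge1$,
\begin{equation}\label{eq:cs}
 \E[F\sqrt N]\le\|F/\sqrt N\|\,\|N\|\le\sqrt{\E[N]}\,\|P\|\,\|N\|\le\E[N]\,K(K/\mu)^4 .
\end{equation}
In particular, $\E[F]$ is finite. Each sojourn time is at least the size of the job, so $\E[F]\ge\E[P]=\E[N]\,\E[B]$ by \eqref{eq:wald}. Jensen's inequality for the probability measure with density $F/\E[F]$ now yields
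\begin{equation}\label{eq:jensen}
 \frac{\E[F\log N]}{\E[F]}\le2\log\frac{\E[F\sqrt N]}{\E[F]}\le2\log\frac{K}{\E[B]}+8\log\frac K\mu .
\end{equation}
Substituting this in \eqref{eq:start} and dividing by $\E[N]$ proves \eqref{eq:explicit}, in view of \eqref{eq:ratio}.

Along a heavy traffic sequence, $K^{(n)}/\E[A^{(n)}]=O(1)$. Since $\E[B]=\rho\,\E[A]$ and $\mu=(1-\rho)\E[A]$, the bracket in \eqref{eq:explicit} is at most $8\log(1/(1-\rho^{(n)}))+O(1)$. This proves \eqref{eq:main}. \qed

\section{Moments of busy period functionals}\label{sec:moments}

\subsection{Total sojourn time: comparison with LCFS}
\begin{proof}[Proof of Proposition~\ref{prop:lcfs}]
Let $P_i$ be the length of the busy period that job $i$ would start if all earlier jobs were deleted. It is a function of $(A_j,B_j)_{j\ge i}$ and has the same distribution as $P$.

The $\lcfs$ policy always serves the unfinished job that arrived last. While job $i$ is present, no earlier job is served, and job $i$ itself is served only when no later job is present. Job $i$ therefore leaves when the work brought by jobs $i,i+1,\ldots$ first runs out; that is, its sojourn time is $P_i$. Since $\srpt$ is optimal for the instance formed by jobs $1,\ldots,N$,
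\begin{equation}\label{eq:lcfs}
 F\le F_\lcfs=\sum_{i=1}^NP_i .
\end{equation}
By the Cauchy--Schwarz inequality, $F^2/N\le\sum_{i=1}^NP_i^2$. Now apply \eqref{eq:wald} with $Z_i=P_i^2$.
\end{proof}

\subsection{Number of jobs and duration: Wald's identities}
\begin{proof}[Proof of Proposition~\ref{prop:moments}]
Fix $k\ge1$ and let $\tau:=\min\{N,k\}$. For $Y\in\{A,B\}$, put
\[
 D_Y:=\sum_{i=1}^\tau(Y_i-\E[Y])=\sum_{i=1}^k(Y_i-\E[Y])\,\ind(N\ge i).
\]
The terms on the right are martingale differences and hence orthogonal, so $\E[D_Y^2]=\operatorname{Var}(Y)\,\E[\tau]$. This is Wald's second identity. Also $A_\tau^2\le\sum_{i=1}^\tau A_i^2$, to which \eqref{eq:wald} applies. Thus
\begin{equation}\label{eq:norms}
 \|D_Y\|\le\|Y\|\sqrt{\E[\tau]}\qquad\text{and}\qquad\|A_\tau\|\le\|A\|\sqrt{\E[\tau]} .
\end{equation}
Because $\tau-1<N$, we have $\sum_{i<\tau}(A_i-B_i)\le0$, and therefore
\begin{equation}\label{eq:path}
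 \mu\tau=\sum_{i=1}^\tau(A_i-B_i)-D_A+D_B\le A_\tau-D_A+D_B .
\end{equation}
Taking norms gives $\mu\|\tau\|\le K\sqrt{\E[\tau]}\le K\sqrt{\|\tau\|}$. As $\tau$ is bounded, we conclude that $\|\tau\|\le(K/\mu)^2$. Next, $\tau\ge1$ implies $\sqrt{\E[\tau]}\le\|\tau\|$, so that
\[
 \Big\|\sum_{i=1}^\tau B_i\Big\|=\big\|\E[B]\,\tau+D_B\big\|\le2\|B\|\,\|\tau\|\le K\|\tau\| .
\]
Both claims follow by monotone convergence as $k\to\infty$.
\end{proof}

\subsection{Lower moments}\label{subsec:p}
We now prove Remark~\ref{rem:p}. It suffices to consider $p\in(1,2]$. Put $q:=p/(p-1)$ and $K_p:=5(\|A\|_p+\|B\|_p)$, and assume that $K_p<\infty$.

Orthogonality is replaced by the inequality of von Bahr and Esseen \citep[Thm.~2]{vbe}: martingale differences $X_1,\ldots,X_k$ satisfy $\E[|\sum_iX_i|^p]\le2\sum_i\E[|X_i|^p]$. Since $\|Y-\E[Y]\|_p\le2\|Y\|_p$, the bounds \eqref{eq:norms} become
\[
 \|D_Y\|_p\le4\|Y\|_p\,\E[\tau]^{1/p}\qquad\text{and}\qquad\|A_\tau\|_p\le\|A\|_p\,\E[\tau]^{1/p}.
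\]
Then \eqref{eq:path} gives $\mu\|\tau\|_p\le K_p\|\tau\|_p^{1/p}$, and as before $\|N\|_p\le(K_p/\mu)^q$ and $\|P\|_p\le K_p\|N\|_p$.

From \eqref{eq:lcfs} we get $F^p/N^{p-1}\le\sum_{i=1}^NP_i^p$, so $\|F/N^{1/q}\|_p\le\E[N]^{1/p}\|P\|_p$ by \eqref{eq:wald}. With $\varepsilon:=(p-1)/q$, H\"older's inequality turns \eqref{eq:cs} into
\[
 \E[FN^\varepsilon]\le\|F/N^{1/q}\|_p\,\|N^{p/q}\|_q\le\E[N]^{1/p}\,\|P\|_p\,\|N\|_p^{p-1}\le\E[N]\,K_p(K_p/\mu)^{2q}.
\]
Using $N^\varepsilon$ instead of $\sqrt N$ in \eqref{eq:jensen}, we arrive at
\[
 \E[T_\ermlf]\le C_1\left(1+\frac1\varepsilon\log\frac{K_p}{\E[B]}+\frac{2q}{\varepsilon}\log\frac{K_p}{\mu}\right)\E[T_\srpt].
\]
This implies \eqref{eq:main} whenever $\rho^{(n)}\to1$ and $K_p^{(n)}/\E[A^{(n)}]=O(1)$. \qed

\section{Conclusion}\label{sec:conclusion}
A logarithmic competitive ratio carries over to the $\gigi$ queue by way of crude second moment estimates, once the optimal policy is compared with $\lcfs$. The argument does not recover the sharper estimates $\E[N^\kappa],\E[P^\kappa]=O((1-\rho)^{1-2\kappa})$ of \citep{bkz}. Those are of independent interest, but the scheduling theorem does not depend on them.

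\appendix
\section{Reduction to RMLF}
\begin{proof}[Proof of Theorem~\ref{thm:ermlf}]
Choose $g\in\Z$ such that $2^{g+1}$ is smaller than every job size \emph{and every gap between two arrivals} in $\mathcal I$. This choice does not depend on the factors $c_j$. Let $\rmlf_g$ be the policy that follows (R1) and (R2) on the queues $Q_g,Q_{g+1},\ldots$ and puts new jobs in $Q_g$. It is $\rmlf$ with time measured in units of $2^g$. In these units all sizes exceed $2$, so $\rmlf_g$ satisfies the bound of Theorem~\ref{thm:rmlf} on $\mathcal I$. It remains to check that, for the same factors $c_j$, the policies $\rmlf_g$ and $\ermlf$ produce the same schedule.

We show by induction that, when job $j$ is admitted, the schedules have agreed so far and the earlier unfinished jobs occupy the same positions under both policies, all in queues above $Q_g$. This is trivial for $j=1$.

If job $j$ finds the system empty, both policies serve it until it finishes or job $j+1$ arrives. Otherwise, let $Q_z$ with $z>g$ be the lowest occupied queue. Under $\rmlf_g$, job $j$ climbs through the empty queues $Q_g,\ldots,Q_{z-1}$. It holds the server until it finishes, job $j+1$ arrives, or its attained service reaches $U_{z-1,j}$ and it joins the back of $Q_z$. By (R3$'$), $\ermlf$ serves it in $Q^*$ for exactly the same time. During any time that is left before the next arrival, both policies follow (R1) and (R2) from the same state.

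In all cases, if job $j$ is still present when job $j+1$ is admitted, it occupies the same position under both policies, in the queue determined by its attained service. That queue lies above $Q_g$, because job $j$ received its first $U_{g,j}\le2^{g+1}$ units of service without interruption, before job $j+1$ arrived. This completes the induction. The same argument covers the time after the last arrival.
\end{proof}

\begin{thebibliography}{99}
\bibitem{asmussen} S.~Asmussen. \emph{Applied Probability and Queues}. Springer, 2nd edition, 2003.

\bibitem{vbe} B.~von Bahr and C.-G.~Esseen. Inequalities for the $r$th absolute moment of a sum of random variables, $1\le r\le2$. \emph{Annals of Mathematical Statistics}, 36(1):299--303, 1965.

\bibitem{bansal} N.~Bansal. On the average sojourn time under M/M/1/SRPT. \emph{Operations Research Letters}, 33(2):195--200, 2005.

\bibitem{bkz} N.~Bansal, B.~Kamphorst and B.~Zwart. Achievable performance of blind policies in heavy traffic. \emph{Mathematics of Operations Research}, 43(3):949--964, 2018. We follow the December 2015 version, arXiv:1512.07771.

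\bibitem{bl} L.~Becchetti and S.~Leonardi. Nonclairvoyant scheduling to minimize the total flow time on single and parallel machines. \emph{Journal of the ACM}, 51(4):517--539, 2004.

\bibitem{gut} A.~Gut. \emph{Stopped Random Walks: Limit Theorems and Applications}. Springer, 2nd edition, 2009.

\bibitem{kp} B.~Kalyanasundaram and K.~Pruhs. Minimizing flow time nonclairvoyantly. \emph{Journal of the ACM}, 50(4):551--567, 2003.

\bibitem{kleinrock} L.~Kleinrock. \emph{Queueing Systems, Volume II: Computer Applications}. Wiley, 1976.

\bibitem{lotov} V.~I.~Lotov. Inequalities for the moments and distribution of the ladder height of a random walk. \emph{Siberian Mathematical Journal}, 43(4):655--660, 2002.

\bibitem{mpt} R.~Motwani, S.~Phillips and E.~Torng. Nonclairvoyant scheduling. \emph{Theoretical Computer Science}, 130(1):17--47, 1994.

\bibitem{schrage} L.~Schrage. A proof of the optimality of the shortest remaining processing time discipline. \emph{Operations Research}, 16(3):687--690, 1968.
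\end{thebibliography}

\end{document}
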